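\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PN}{\Pi_N}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfb}{\mathsf b}
\newcommand{\En}{\mathcal E}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\oP}{o_{\Pp}(1)}

\title{A Short Proof of the Diffusion Approximation for\\ Randomly Advected Navier--Stokes Equations}
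\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Debussche, Hug and M\'emin recently proved a diffusion approximation for the Navier--Stokes equations advected by a fast stationary Markov field $\eps^{-1}m(t/\eps^2)$, in a bounded domain of dimension two or three with the no-slip condition. The limit is a stochastic Navier--Stokes equation with transport noise. We give a short proof of their theorem, under the same assumptions and with all its conclusions. We write the integrated fast field as a martingale plus a small process, and integrate by parts in time on the Stokes modes with eigenvalue at most $\eps^{-2}$. The viscous dissipation controls the other modes. This one identity yields the energy bound, the tightness and the limit equation. No second corrector, quartic energy estimate or modified Poisson equation is needed.
\end{abstract}

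\section{Introduction}

This article concerns the derivation of transport noise from an advecting velocity with a short correlation time. In the location uncertainty (LU) models of M\'emin~\cite{Memin}, the unresolved part of a flow is represented by a velocity which is white in time. Debussche, Hug and M\'emin~\cite{DHM} have justified this representation for a viscous fluid in a bounded domain. Our aim is to give a simpler proof of their result.

The fluid occupies a smooth bounded domain $S\subset\R^d$, $d\in\{2,3\}$. Its small scales are described by $m^\eps(t)=m(t/\eps^2)$, where $m$ is a centered stationary Markov process of smooth divergence-free fields. The model of~\cite{DHM} for the large scales is
\begin{equation}\label{eq:eps}
 \partial_tu^\eps+B\Big(u^\eps+\frac1\eps m^\eps,u^\eps+u_s\Big)=-Au^\eps-\frac1\eps Am^\eps,\qquad u^\eps(0)=u_0 .
\end{equation}
Here $A$ is the Stokes operator with the no-slip condition, $B$ is the projected advection, and the It\^o--Stokes drift $u_s$ is a deterministic field computed from $m$. The following is a summary of \cite[Theorem~4.3]{DHM}, which we restate in full as Theorem~\ref{thm:main}.

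\begin{theorem*}[Debussche--Hug--M\'emin]
Under moment, mixing and symmetry conditions on $m$, the solutions of \eqref{eq:eps} constructed by the Galerkin method are tight as $\eps\to0$, jointly with $z^\eps=\eps^{-1}\int_0^\cdot m^\eps\dd r$. Each limit point has the form $(u,-Q^{1/2}W)$, where $Q$ is the Green--Kubo covariance of $m$, $W$ is a cylindrical Wiener process, and $u$ solves the LU equation \eqref{eq:LU} driven by $W$. The Galerkin dimension may also tend to infinity together with $1/\eps$, at any speed. If $d=2$, the whole family converges in law.
\end{theorem*}

The proof in~\cite{DHM}, the only one we know of, uses the perturbed test functions of Papanicolaou, Stroock and Varadhan~\cite{PSV}. Two correctors are built for each of the functions $|u|^2$, $|u|^4$, $(u,h)$, $(u,h)^2$, $(z,\phi)^2$ and $(u,h)(z,\phi)$. The usual correctors violate the boundary condition, so $\eps^2A$ is subtracted from the generator of $m$ before inverting it, on vector-valued and on operator-valued observables.

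We start from the observation that the singular term in the energy balance and the transport term in the weak formulation have the same form,
\[
 \frac1\eps\int_0^t(u,\Lambda m^\eps)\dd r,
\]
with $\Lambda$ a compact linear operator. We treat this expression once, in Lemma~\ref{lem:ibp}. Three points then shorten the argument.

First, we integrate by parts in time only on the Stokes modes with eigenvalue at most $\eps^{-2}$. On these modes a spatial derivative costs at most $\eps^{-1}$, and the integration by parts supplies a factor $\eps$. On the other modes, the norm of $u$ is at most $\eps|A^{1/2}u|$, which cancels the singular factor directly. By compactness of $\Lambda$, both errors vanish in the limit. This disposes of the boundary.

Second, the integration by parts leaves a term of order one which is quadratic in the fast variables, and we do not correct it. In the energy estimate, it is bounded by a fraction of the dissipation plus a stationary integrable process. Its average matters only after tightness is known, and a law of large numbers is then sufficient.

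Third, we pass to the limit in the equation itself, rather than in a martingale problem for $u$. The errors then only have to vanish in probability, so that the quadratic energy bound is enough. The noise in the limit is identified with the limit of $z^\eps$ at the same time.

The individual tools are known. The martingale decomposition goes back to Gordin~\cite{Gordin} and, for Markov processes in continuous time, to Bhattacharya~\cite{Bhattacharya}; it is applied to $z^\eps$ in \cite[Section~8.3]{DHM}. Kurtz and Protter~\cite{KP} derive Wong--Zakai corrections by splitting the driver into a good semimartingale and a small process and integrating by parts. See Ganguly~\cite{Ganguly} for infinite dimensions, and Zhao, Liu and Wang~\cite{ZLW} for a recent finite-dimensional use of one corrector together with ergodicity. The boundary term of our integration by parts is a truncated first corrector in the sense of~\cite{PSV}. The level of truncation is suggested by the boundary layer of thickness $\eps$ found in~\cite{DHM}, whose authors compare their correctors with a frequency cut-off used on the torus by Debussche and Hofmanov\'a~\cite{DH}. What we add is the way these tools are combined, in particular for the energy bound. The construction at fixed $\eps$, the diagonal argument and the uniqueness in dimension two are standard; they follow the same lines as in~\cite{DHM} and are included for completeness.

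For the solution theory of the LU equation we refer to~\cite{DHM23}. Transport noise has also been derived from coupled slow--fast fluid systems, notably by Flandoli and Pappalettera~\cite{FP} and by Debussche and Pappalettera~\cite{DP}. No result of these papers or of~\cite{DHM} is used below.

Sections~\ref{sec:setting} and~\ref{sec:fast} contain the setting and the facts about the fast process, and Section~\ref{sec:main} states the theorem. Solutions at fixed $\eps$ are constructed in Section~\ref{sec:existence}. The key identity is proved in Section~\ref{sec:ibp}. It is applied to the energy in Section~\ref{sec:energy} and to the weak formulation in Section~\ref{sec:tight}. Section~\ref{sec:limit} completes the proof.

The time $T>0$ and the datum $u_0$ are fixed. Constants $C$ may depend on them, but never on $\eps$ or on the Galerkin dimension $N$. Except in Section~\ref{sec:existence}, estimates are stated for $\eps\le1$.

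\section{Functional setting}\label{sec:setting}

\subsection{The Stokes operator}
The spaces $H$ and $V$ are the closures in $L^2$ and in $H^1_0$ of the smooth divergence-free fields with compact support in $S$. We write $|\cdot|$ for the $L^2$ norm, and $(\cdot,\cdot)$ for the $L^2$ product and for the duality between $V'$ and $V$. With $P$ the Leray projector and $\nu>0$, set $A=-\nu P\Delta$ on $H^2\cap V$ and $B(u,v)=P((u\cdot\nabla)v)$. The norms of $V$ and $V'$ are $\|u\|=|A^{1/2}u|$ and $\|u\|_{V'}=|A^{-1/2}u|$.

Let $(e_i)$ be an orthonormal basis of $H$ with $Ae_i=\lambda_ie_i$ and $0<\lambda_i\uparrow\infty$. The $e_i$ are smooth on $\overline S$. The projection $\PN$ onto $H_N=\mathrm{span}(e_1,\dots,e_N)$ is a contraction in each $D(A^s)$. We fix $\gamma>5/4$ and let $E=D(A^{\gamma+1})$, with $\|n\|_E=|A^{\gamma+1}n|$ and dual space $E^*$.

We need the following classical facts~\cite{Temam}. The embeddings $D(A)\subset L^\infty$ and $E\subset C^3(\overline S)$ are continuous, and $P$ is bounded on $H^1$. For $u\in V$, we have $|u|_{L^4}^2\le C|u|^{1/2}\|u\|^{3/2}$, and $|u|_{L^4}^2\le C|u|\|u\|$ if $d=2$. Finally,
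\begin{equation}\label{eq:skew}
 ((n\cdot\nabla)v,w)=-((n\cdot\nabla)w,v),\qquad n\in V,\quad v,w\in H^1 .
\end{equation}

\subsection{Path spaces}
For an arbitrary $\varsigma>0$, let
\[
 \mathcal Z_T=C([0,T];D(A^{-\varsigma})),\qquad\mathcal X_T=\mathcal Z_T\cap L^2(0,T;H),\qquad
 \En_t(u)=\sup_{r\le t}|u(r)|^2+\int_0^t\|u\|^2\dd r .
\]
The energy $\En_T=\sup_J\En_T(\Pi_J\,\cdot)$ is lower semicontinuous on $\mathcal X_T$. For a real function $x$ on $[0,T]$, set $\omega_\delta(x)=\sup_{|t-s|\le\delta}|x(t)-x(s)|$. We call a sequence $(x_l)$ of real processes \emph{asymptotically equicontinuous} if
\[
 \lim_{\delta\to0}\limsup_{l\to\infty}\Pp(\omega_\delta(x_l)>\eta)=0\qquad\text{for all }\eta>0 .
\]

\begin{lemma}[Compactness]\label{lem:compact}
Let $(x_l)$ be continuous processes in $H$ such that $(x_l,e_i)$ is asymptotically equicontinuous for each $i$. If $\En_T(x_l)$ is bounded in probability, then $(x_l)$ is tight in $\mathcal X_T$. If $\sup_t\|x_l(t)\|_E$ is bounded in probability, then $(x_l)$ is tight in $C([0,T];H)$.
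\end{lemma}

\begin{proof}
Since the paths are continuous, $\limsup_l$ may be replaced by $\sup_l$ in the definition. Given $\alpha>0$, we can thus choose $R$ and $\delta_{i,j}>0$ such that each $x_l$ lies, with probability at least $1-\alpha$, in the set
\[
 \big\{x:\ \En_T(x)\le R,\quad\omega_{\delta_{i,j}}((x,e_i))\le1/j\ \text{ for all }i,j\ge1\big\}.
\]
The image of this set under $\Pi_J$ is relatively compact by the Arzel\`a--Ascoli theorem. The bound on $\En_T$ shows that $\Pi_Jx\to x$ in $\mathcal X_T$, uniformly on the set. Hence the set is relatively compact. For the second claim, replace $\En_T(x)$ by $\sup_t\|x(t)\|_E$.
\end{proof}

\section{The fast process and its effective covariance}\label{sec:fast}

\subsection{Assumptions}
Set $\mathrm w_r(n)=1+\|n\|_E^r$, and let $\Lc_1(E)$ be the space of trace-class operators on $E$. Recall that a bounded bilinear form $\Bc$ on $E$ defines a bounded linear form on $\Lc_1(E)$, which maps $x\otimes y$ to $\Bc(x,y)$. Our hypotheses are those of \cite[Assumption~3.1]{DHM}.

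\begin{assumption}\label{ass:fast}
There are $q>0$, $r_1,r_2\ge0$ and bounded functions $\varrho_0,\varrho_1,\varrho_2\ge0$, with $\int_0^\infty(1+t)\varrho_i(t)\dd t<\infty$, for which the following holds.
\begin{enumerate}[label=(\alph*)]
\item The process $(m(t))_{t\in\R}$ is centered, stationary and c\`adl\`ag in $E$, and $\E\sup_{0\le t\le1}\|m(t)\|_E^q<\infty$. It is Markov for a filtration $(\mathcal F_t)$, with a measurable transition function on a measurable state space $\mathscr E\subset E$. When started from $n$, it is denoted by $\widetilde m(\cdot,n)$.
\item $\|\E\,\widetilde m(t,n)\|_E\le\varrho_0(t)\mathrm w_{r_1}(n)$ for $t\ge0$ and $n\in\mathscr E$.
\item For $s,t\ge0$ and $n\in\mathscr E$,
\[
 \big\|\E[\widetilde m(t,n)\otimes\widetilde m(t+s,n)]-\E[m(0)\otimes m(s)]\big\|_{\Lc_1(E)}\le\varrho_1(t)\varrho_2(s)\mathrm w_{r_2}(n).
\]
\item $q>4(1+\max(r_1,r_2))$.
\item $\int_0^\infty\E[m(0,x)\otimes m(t,y)]\dd t=\int_0^\infty\E[m(t,x)\otimes m(0,y)]\dd t$ for $x,y\in S$.
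\end{enumerate}
\end{assumption}

\subsection{Martingale decomposition}
Let $L(n)=\int_0^\infty\E\,\widetilde m(s,n)\dd s$, and define the stationary processes
\begin{equation}\label{eq:ell}
 \ell(t)=L(m(t))=\int_t^\infty\E[m(r)\,|\,\mathcal F_t]\dd r,\qquad\xi(t)=1+\|m(t)\|_E+\|\ell(t)\|_E .
\end{equation}
We write $\ell^\eps(t)=\ell(t/\eps^2)$ and $\xi^\eps(t)=\xi(t/\eps^2)$. By (b), $\|L(n)\|_E\le C\mathrm w_{r_1}(n)$, so that (a) and (d) give
\begin{equation}\label{eq:xi}
 \E\int_0^T(\xi^\eps)^4\dd r=T\,\E\,\xi(0)^4<\infty .
\end{equation}
The integrated fast velocity and its martingale part are
\begin{equation}\label{eq:M}
 z^\eps(t)=\frac1\eps\int_0^tm^\eps\dd r,\qquad M^\eps(t)=z^\eps(t)+\eps\ell^\eps(t)-\eps\ell^\eps(0).
\end{equation}

We use the standard calculus for c\`adl\`ag local martingales $X$ in a separable Hilbert space~\cite{Metivier}, and write $[X]$ for the scalar quadratic variation. If $X(0)=0$ and $a\ge1$, the Burkholder--Davis--Gundy (BDG) inequality~\cite{MR} states that $\E\sup_{r\le t}\|X(r)\|^a$ and $\E[X]_t^{a/2}$ are comparable, with constants depending only on $a$.

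\begin{lemma}\label{lem:M}
The process $M^\eps$ is an $E$-valued martingale for the usual augmentation of $(\mathcal F_{t/\eps^2})$. Both $M^\eps$ and $\ell^\eps$ have c\`adl\`ag versions, which we use from now on. With $\ell^\eps_*=\sup_{t\le T}\|\ell^\eps(t)\|_E$ and $0\le s\le t\le T$,
\begin{equation}\label{eq:Mbounds}
 \E(\eps\ell^\eps_*)^4\le C\eps^2,\qquad\E\big([M^\eps]_t-[M^\eps]_s\big)^2\le C(t-s+\eps^2)^2,\qquad\E\sup_{t\le T}\|M^\eps(t)\|_E^4\le C .
\end{equation}
\end{lemma}

\begin{proof}
We have $M^\eps(t)=\eps M^1(t/\eps^2)$. By \eqref{eq:ell}, $\E[\int_s^tm\dd r+\ell(t)\,|\,\mathcal F_s]=\ell(s)$, so $M^1$ is a martingale. Its increments are stationary and lie in $L^4(\Omega;E)$. The function $t\mapsto\E\|M^1(t)\|_E^2$ is therefore additive and non-decreasing, hence linear. Thus $M^1$ is continuous in $L^2(\Omega;E)$. It follows that it remains a martingale for the augmented filtration and has a c\`adl\`ag version. Formula \eqref{eq:M} then provides such a version of $\ell$.

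By Doob's inequality, BDG and \eqref{eq:M}, uniformly in $r\ge0$,
\[
 \E\sup_{r\le t\le r+1}\|\ell(t)\|_E^4+\E\big([M^1]_{r+1}-[M^1]_r\big)^2\le C\,\E\,\xi(0)^4 .
\]
The interval $[s/\eps^2,t/\eps^2]$ is covered by at most $1+(t-s)/\eps^2$ unit intervals. Summing over them gives the first bound in \eqref{eq:Mbounds}, and Minkowski's inequality gives the second. The third follows from the second and BDG.
\end{proof}

\begin{lemma}[Stochastic integrals]\label{lem:int}
Let $v$ be an adapted left-continuous process in $E^*$ with $v_*=\sup_{t\le T}\|v(t)\|_{E^*}<\infty$. Set $I=\int_0^\cdot v\dd M^\eps$ and $I_*=\sup_{t\le T}|I(t)|$. For $R,\eta>0$ and $\eps^2\le\delta\le1$,
\begin{align}
 \E I_*&\le C(\E v_*^2)^{1/2},\label{eq:I1}\\
 \Pp(I_*>\eta)&\le\Pp(v_*>R)+CR/\eta,\label{eq:I2}\\
 \Pp(\omega_\delta(I)>\eta)&\le\Pp(v_*>R)+CR^4\delta/\eta^4.\label{eq:I3}
\end{align}
\end{lemma}

\begin{proof}
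We have $\dd[I]\le\|v\|_{E^*}^2\dd[M^\eps]$. So BDG, the Cauchy--Schwarz inequality and \eqref{eq:Mbounds} give \eqref{eq:I1}. For the other bounds, stop $I$ when $\|v\|_{E^*}$ first exceeds $R$. This changes nothing on $\{v_*\le R\}$, so we may assume $v_*\le R$. Then \eqref{eq:I2} follows from \eqref{eq:I1}. Applying BDG with exponent $4$ on each interval $[l\delta,(l+1)\delta]\cap[0,T]$ and summing over $l$, we get $\E\,\omega_\delta(I)^4\le C\delta^{-1}R^4(\delta+\eps^2)^2$. This proves \eqref{eq:I3}.
\end{proof}

\subsection{Green--Kubo covariance and limiting operators}
The Green--Kubo kernel is $k(x,y)=\int_\R\E[m(0,x)\otimes m(t,y)]\dd t$. By (e) and \eqref{eq:ell}, it equals $2\E[m(0,x)\otimes\ell(0,y)]$. Hence $a(x)=k(x,x)$ belongs to $C^3(\overline S)$, and the It\^o--Stokes drift $u_s=\frac12\nabla\cdot a$ belongs to $C^2(\overline S)$. The operator $Q$ on $H$ with kernel $k$ is given by
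\begin{equation}\label{eq:Q}
 (Qf,g)=2\E[(m(0),f)(\ell(0),g)] .
\end{equation}
It is symmetric by (e). It is non-negative, since by (b) the covariance of $(m,f)$ is integrable and $(Qf,f)=\lim_{t\to\infty}t^{-1}\E(\int_0^t(m,f)\dd r)^2$. Its trace $2\E(m(0),\ell(0))$ is finite. Let $\mu_j$ be its positive eigenvalues, with orthonormal eigenvectors $\varphi_j$, and set $\sigma_j=\sqrt{\mu_j}\varphi_j$. Thus $(Qf,g)=\sum_j(\sigma_j,f)(\sigma_j,g)$.

\begin{lemma}[Averaging]\label{lem:average}
We have $\sum_j\|\sigma_j\|_E^2<\infty$. For every bounded bilinear form $\Bc$ on $E$, every $f\in H$ and every $t\le T$, the following limits hold in probability as $\eps\to0$:
\begin{equation}\label{eq:LLN}
 \int_0^t\Bc(m^\eps,\ell^\eps)\dd r\to\frac t2\sum_j\Bc(\sigma_j,\sigma_j),\qquad[(M^\eps,f)]_t\to t(Qf,f).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, $\sum_j\|\sigma_j\|_E^2=\sum_i\lambda_i^{2\gamma+2}(Qe_i,e_i)=2\E(m(0),\ell(0))_E<\infty$. Next,
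\[
 \E\,\Bc(m(0),\ell(0))=\frac12\sum_j\Bc(\sigma_j,\sigma_j).
\]
Indeed, this holds for $\Bc(\Pi_J\cdot,\Pi_J\cdot)$ by \eqref{eq:Q} and linearity, and we let $J\to\infty$ by dominated convergence.

Let $\psi=\Bc(m,\ell)-\E\,\Bc(m,\ell)$, a stationary square-integrable process. By \eqref{eq:ell} and (c),
\begin{align*}
 \big|\E[\psi(r)\,|\,m(0)]\big|&=\Big|\int_0^\infty\big(\E[\Bc(m(r),m(r+s))\,|\,m(0)]-\E\,\Bc(m(0),m(s))\big)\dd s\Big|\\
 &\le C\varrho_1(r)\mathrm w_{r_2}(m(0)).
\end{align*}
Since $\psi(0)$ is a function of $m(0)$ and $2r_2<q$, we deduce $|\E\,\psi(0)\psi(r)|\le C\varrho_1(r)$. Hence $\E(\int_0^t\psi(r/\eps^2)\dd r)^2\le C\eps^2$, which proves the first limit.

By \eqref{eq:M}, $y=\eps(\ell^\eps,f)$ has the same quadratic variation as $(M^\eps,f)$. It\^o's formula for $y^2$ gives
\[
 [(M^\eps,f)]_t=2\int_0^t(m^\eps,f)(\ell^\eps,f)\dd r+y(t)^2-y(0)^2-2\int_0^ty(r-)\,(\dd M^\eps,f).
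\]
The first term tends to $t(Qf,f)$. The others tend to $0$ by \eqref{eq:Mbounds} and \eqref{eq:I2}.
\end{proof}

For $u\in V$ and $n\in D(A)$, we set
\[
 \sfb(u)=Au+B(u,u+u_s),\qquad\sff(u,n)=An+B(n,u+u_s),
\]
so that \eqref{eq:eps} reads $\partial_tu+\sfb(u)+\eps^{-1}\sff(u,m^\eps)=0$. The facts recalled in Section~\ref{sec:setting} give
\begin{equation}\label{eq:bf}
 \|\sfb(u)\|_{V'}\le C\big(\|u\|+|u|^{1/2}\|u\|^{3/2}\big),\qquad|\sff(u,n)|\le C|An|(1+\|u\|).
\end{equation}
If $h$ is one of the $e_i$, then by \eqref{eq:skew}
\begin{equation}\label{eq:weak}
 (\sfb(u),h)=(u,Ah)-((u\cdot\nabla)h,u+u_s),\qquad(\sff(u,n),h)=(n,Ah)-((n\cdot\nabla)h,u+u_s).
\end{equation}
We use these formulas to extend the two expressions to continuous polynomials of degree two on $H$ and on $H\times H$.

The coefficients of the limit equation are
\[
 F(u)=-\frac12\sum_jB\big(\sigma_j,A\sigma_j+B(\sigma_j,u+u_s)\big),\qquad G(u)w=AQ^{1/2}w+B(Q^{1/2}w,u+u_s).
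\]
Here $F(u)\in V'$ is understood through \eqref{eq:skew}. In other words, $G(u)$ vanishes on $\ker Q$ and
\begin{equation}\label{eq:FG}
 (F(u),h)=\frac12\sum_j(\sff(u,\sigma_j),B(\sigma_j,h)),\qquad G(u)\varphi_j=\sff(u,\sigma_j).
\end{equation}
By Lemma~\ref{lem:average} and \eqref{eq:bf}, $\|F(u)\|_{V'}$ and the Hilbert--Schmidt norm of $G(u)$ are at most $C(1+\|u\|)$.

\section{Limiting equation and main result}\label{sec:main}

Given a cylindrical Wiener process $W$ on $H$, the LU equation is the It\^o equation
\begin{equation}\label{eq:LU}
 \dd u+[Au+B(u,u+u_s)+F(u)]\dd t=G(u)\dd W,\qquad u(0)=u_0 .
\end{equation}
The Galerkin approximation $u^\eps_N$ of \eqref{eq:eps} is the solution in $H_N$ of
\begin{equation}\label{eq:gal}
 \partial_tu+\PN\sfb(u)+\eps^{-1}\PN\sff(u,\PN m^\eps)=0,\qquad u(0)=\PN u_0 .
\end{equation}

\begin{definition}
A pair $(u^\eps,m^\eps)$, on some stochastic basis, is a probabilistically weak solution of \eqref{eq:eps} if $m^\eps$ is distributed as $m(\cdot/\eps^2)$ and, almost surely, $u^\eps$ belongs to $L^\infty(0,T;H)\cap L^2(0,T;V)\cap C([0,T];D(A^{-\gamma}))$ and satisfies \eqref{eq:eps} weakly.

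A process $u$, on some stochastic basis carrying a cylindrical Wiener process $W$, is a martingale solution of \eqref{eq:LU} driven by $W$ if it is progressively measurable, belongs to $L^2(\Omega;L^\infty(0,T;H))\cap L^2(\Omega\times(0,T);V)$ and satisfies \eqref{eq:LU} weakly.
\end{definition}

In both cases, ``weakly'' means integrated in time and tested against every $h\in V$. By \eqref{eq:bf}, the bounds on $F$ and $G$, and density, it is enough to take $h=e_i$. A family is called \emph{tight as $\eps\to0$} if each sequence of values of $\eps$ tending to $0$ has a subsequence along which it converges in law.

\begin{theorem}[{\cite[Theorem~4.3]{DHM}}]\label{thm:main}
Suppose that Assumption~\ref{ass:fast} holds, that $d\in\{2,3\}$ and that $u_0\in H$.
\begin{enumerate}[label=(\roman*)]
\item For each $\eps>0$, a subsequence of $(u^\eps_N,m^\eps)_N$ converges in law to a probabilistically weak solution $(u^\eps,m^\eps)$ of \eqref{eq:eps}. When $d=2$, the solution is pathwise unique and adapted to the filtration of $m^\eps$, and the whole sequence $u^\eps_N$ converges to it almost surely.
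\item Whenever $N(\eps)\to\infty$, the pairs $(u^\eps_{N(\eps)},z^\eps)$ are tight as $\eps\to0$ in $\mathcal X_T\times\mathcal Z_T$. Each limit point is the law of a pair $(u,Z)$ in which $u$ is a martingale solution of \eqref{eq:LU}, driven by some $W$, and $Z=-Q^{1/2}W$.
\item The conclusions of (ii) are also valid for $(u^\eps,z^\eps)$, with $u^\eps$ obtained as in (i).
\item When $d=2$, pathwise uniqueness holds for \eqref{eq:LU}. Both $(u^\eps,z^\eps)$ and $(u^\eps_{N(\eps)},z^\eps)$ then converge in law in $\mathcal X_T\times\mathcal Z_T$ to $(u,-Q^{1/2}W)$, where $u$ is the unique solution driven by $W$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof gives convergence of $z^\eps$ in $C([0,T];H)$. The only moment conditions it uses are $\E\,\xi(0)^4<\infty$ and $\E\,\mathrm w_{r_2}(m(0))^2<\infty$, and it only needs the $\varrho_i$ to be integrable. On the other hand, we do not bound the remainders by a power of $\eps$, as is done in~\cite{DHM}; the theorem does not require it.
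\end{remark}

\section{Existence at fixed correlation time}\label{sec:existence}

This section proves Theorem~\ref{thm:main}(i). Fix $\eps>0$, and set
\[
 \Lambda_0n=\sff(0,n)=An+B(n,u_s).
\]
The ordinary differential equation \eqref{eq:gal} has a unique maximal solution $u=u^\eps_N$, which is adapted to $m^\eps$. By \eqref{eq:skew},
\begin{equation}\label{eq:energy}
 |u(t)|^2+2\int_0^t\|u\|^2\dd r=|\PN u_0|^2-2\int_0^t(B(u,u_s),u)\dd r-\frac2\eps\int_0^t(u,\Lambda_0\PN m^\eps)\dd r .
\end{equation}
Since $|(B(u,u_s),u)|\le C|u|^2$, Gronwall's lemma shows that $u$ is global and that
\[
 \En_T(u)\le C\Big(1+\eps^{-2}\sup_{t\le T}\|m^\eps(t)\|_E^2\Big).
\]
By \eqref{eq:weak}, each coordinate $(u,e_i)$ is then Lipschitz in time, with a random constant independent of $N$. Lemma~\ref{lem:compact} shows that $(u^\eps_N,m^\eps)_N$ is tight in $\mathcal X_T\times D([0,T];E)$. This holds for every $\varsigma>0$, so the limit points do not depend on $\varsigma$. By lower semicontinuity, $\En_T$ is almost surely finite under each of them.

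Convergence in the Skorokhod space $D([0,T];E)$ implies convergence in $L^2(0,T;E)$. By \eqref{eq:weak}, the map
\[
 (w,x)\mapsto\sup_{t\le T}\Big|(w(t)-u_0,e_i)+\int_0^t(\sfb(w)+\eps^{-1}\sff(w,x),e_i)\dd r\Big|
\]
is therefore continuous on $\mathcal X_T\times D([0,T];E)$. For $N\ge i$, its value at $(u^\eps_N,m^\eps)$ is at most $\eps^{-1}\int_0^T|(\sff(u^\eps_N,m^\eps-\PN m^\eps),e_i)|\dd r$, which tends to $0$ for each path of $m^\eps$. Every limit point is thus a probabilistically weak solution.

Now let $d=2$ and fix a path of $m^\eps$. Since $\|\sfb(u)\|_{V'}\le C(1+|u|)\|u\|$, each solution satisfies $\partial_tu\in L^2(0,T;V')$. The difference $w=u_1-u_2$ of two solutions may therefore be used as a test function \cite[Chapter~III, Lemma~1.2]{Temam}. By \eqref{eq:skew} and the bound $|w|^2_{L^4}\le C|w|\|w\|$,
\begin{equation}\label{eq:unique}
 \frac{\dd}{\dd t}|w|^2=-2(\sfb(u_1)-\sfb(u_2),w)=-2\|w\|^2-2(B(w,u_1+u_s),w)\le C(1+\|u_1\|^2)|w|^2 .
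\end{equation}
Hence $w=0$. For the fixed path, Lemma~\ref{lem:compact} applies to the deterministic sequence $(u^\eps_N)_N$, which is thus relatively compact in $\mathcal X_T$. Its cluster points are solutions, so it converges to the unique solution. This solution is adapted because the $u^\eps_N$ are.

\section{Integration by parts below a spectral cut-off}\label{sec:ibp}

We turn to the identity on which the rest of the proof is based. Let $\Lambda:D(A)\to H$ be bounded and linear; constants may depend on it. The embedding $E\subset D(A)$ is compact, so $\Lambda:E\to H$ is compact, and
\begin{equation}\label{eq:finiterank}
 \|\Lambda-\Pi_J\Lambda\|_{\Lc(E,H)}\to0,\qquad\|\Lambda-\Lambda\Pi_J\|_{\Lc(E,H)}\le C\lambda_{J+1}^{-\gamma}\to0\qquad\text{as }J\to\infty .
\end{equation}
Let $\pi_\eps$ be the projection onto the span of the $e_i$ with $\lambda_i\le\eps^{-2}$, and set
\[
 \Lambda^\eps_N=\PN\pi_\eps\Lambda\PN,\qquad\kappa_\eps=\eps\|\pi_\eps\Lambda\|_{\Lc(E,V)}+\eps^{-1}\|(1-\pi_\eps)\Lambda\|_{\Lc(E,V')} .
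\]
The operators $\Lambda^\eps_N$ are uniformly bounded in $\Lc(E,H)$. By \eqref{eq:finiterank}, they converge to $\Lambda$ in this space when $\eps\to0$ and $N\to\infty$, at any relative speed.

\begin{lemma}[Key identity]\label{lem:ibp}
The numbers $\kappa_\eps$ are bounded and tend to $0$ with $\eps$. For $u=u^\eps_N$ and $t\le T$,
\begin{equation}\label{eq:ibp}
 \frac1\eps\int_0^t(u,\Lambda\PN m^\eps)\dd r=\int_0^t(u,\Lambda^\eps_N\dd M^\eps)-\int_0^t(\sff(u,\PN m^\eps),\Lambda^\eps_N\ell^\eps)\dd r+\mathcal R(t),
\end{equation}
where
\begin{equation}\label{eq:R}
 |\mathcal R(t)|\le C\eps\ell^\eps_*\,\En_t(u)^{1/2}+C\kappa_\eps\int_0^t\xi^\eps\big(\|u\|+|u|^{1/2}\|u\|^{3/2}\big)\dd r .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in H$, the definition of $\pi_\eps$ gives $\eps\|\pi_\eps f\|\le|f|$ and $\eps^{-1}\|(1-\pi_\eps)f\|_{V'}\le|f|$. Hence $\kappa_\eps\le2\|\Lambda\|_{\Lc(E,H)}$. Splitting $\Lambda$ into $\Pi_J\Lambda$ and $\Lambda-\Pi_J\Lambda$, we get, as soon as $\lambda_J\le\eps^{-2}$,
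\[
 \kappa_\eps\le C\eps\lambda_J^{1/2}+2\|\Lambda-\Pi_J\Lambda\|_{\Lc(E,H)} .
\]
Letting $\eps\to0$ and then $J\to\infty$ shows that $\kappa_\eps\to0$.

Since $u\in H_N$, we have $(u,\Lambda\PN m^\eps)=(u,\Lambda^\eps_Nm^\eps)+(u,(1-\pi_\eps)\Lambda\PN m^\eps)$. In the first term we substitute $\eps^{-1}m^\eps\dd r=\dd M^\eps-\eps\dd\ell^\eps$, which is \eqref{eq:M}. The process $u$ is absolutely continuous, so the product rule in $H_N$ gives
\[
 \frac1\eps\int_0^t(u,\Lambda^\eps_Nm^\eps)\dd r=\int_0^t(u,\Lambda^\eps_N\dd M^\eps)-\eps(u,\Lambda^\eps_N\ell^\eps)\Big|_0^t+\eps\int_0^t(\partial_tu,\Lambda^\eps_N\ell^\eps)\dd r .
\]
We insert \eqref{eq:gal} in the last integral, noting that $\Lambda^\eps_N\ell^\eps\in H_N$. This yields \eqref{eq:ibp} with
\[
 \mathcal R(t)=-\eps(u,\Lambda^\eps_N\ell^\eps)\Big|_0^t-\int_0^t\eps(\sfb(u),\Lambda^\eps_N\ell^\eps)\dd r+\int_0^t\eps^{-1}(u,(1-\pi_\eps)\Lambda\PN m^\eps)\dd r .
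\]
The first term is bounded by $C\eps\ell^\eps_*\En_t(u)^{1/2}$. By the definition of $\kappa_\eps$, the two integrands are bounded by $\kappa_\eps\xi^\eps\|\sfb(u)\|_{V'}$ and $\kappa_\eps\xi^\eps\|u\|$. We conclude with \eqref{eq:bf}.
\end{proof}

\section{Uniform energy estimate}\label{sec:energy}

Our first use of Lemma~\ref{lem:ibp} is with $\Lambda=\Lambda_0$.

\begin{proposition}\label{prop:energy}
There are stopping times $\tau^\eps\le T$, independent of $N$, such that
\[
 \E\,\En_{\tau^\eps}(u^\eps_N)\le C,\qquad\lim_{\eps\to0}\Pp(\tau^\eps<T)=0 .
\]
\end{proposition}

\begin{proof}
Write $u=u^\eps_N$, $\En_t=\En_t(u)$ and $I=\int_0^\cdot(u,\Lambda^\eps_N\dd M^\eps)$. We insert \eqref{eq:ibp} in \eqref{eq:energy}. By \eqref{eq:bf}, \eqref{eq:R} and Young's inequality, the time integrals coming from \eqref{eq:ibp} have a total integrand bounded by
\[
 C(\xi^\eps)^2(1+\|u\|)+C\kappa_\eps\xi^\eps|u|^{1/2}\|u\|^{3/2}\le\|u\|^2+C(\xi^\eps)^4+C(\kappa_\eps\xi^\eps)^4|u|^2 .
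\]
We absorb $\|u\|^2$ in the dissipation and take the supremum over $[0,t]$. Using also $C\eps\ell^\eps_*\En_t^{1/2}\le\frac12\En_t+C(\eps\ell^\eps_*)^2$, we obtain
\[
 \En_t\le C\Big(Y+\sup_{r\le t}|I(r)|\Big)+C\int_0^t\big(1+(\kappa_\eps\xi^\eps)^4\big)\En_r\dd r,\qquad Y=1+(\eps\ell^\eps_*)^2+\int_0^T(\xi^\eps)^4\dd r .
\]
Here $\E Y\le C$ by \eqref{eq:xi} and \eqref{eq:Mbounds}. Define
\[
 \tau^\eps=T\wedge\inf\Big\{t:\int_0^t(\kappa_\eps\xi^\eps)^4\dd r\ge1\Big\}.
\]
By \eqref{eq:xi}, $\Pp(\tau^\eps<T)\le C\kappa_\eps^4\to0$. For $t\le\tau^\eps$, Gronwall's lemma gives the pathwise bound $\En_t\le C(Y+\sup_{r\le t}|I(r)|)$, with a deterministic constant. We evaluate it at $\vartheta=\tau^\eps\wedge\inf\{t:\En_t\ge R\}$ and apply \eqref{eq:I1} to $I(\cdot\wedge\vartheta)$:
\[
 \E\,\En_\vartheta\le C+C(\E\,\En_\vartheta)^{1/2}.
\]
The left-hand side is finite, so it is bounded independently of $R$. It remains to let $R\to\infty$.
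\end{proof}

\section{Approximate It\^o equation and tightness}\label{sec:tight}

From here on, $\eps$ runs through a sequence tending to $0$, $N=N(\eps)\to\infty$, and $U^\eps=u^\eps_{N(\eps)}$. By Proposition~\ref{prop:energy} and \eqref{eq:xi},
\begin{equation}\label{eq:OP}
 \En_T(U^\eps)\quad\text{and}\quad\int_0^T(\xi^\eps)^4\dd r\quad\text{are bounded in probability.}
\end{equation}
We write $\oP$ for a process which tends to $0$ in probability, uniformly on $[0,T]$.

Fix $h=e_i$, on which constants may depend, and take $N\ge i$. Our second use of Lemma~\ref{lem:ibp} is with $\Lambda=\Lambda_h$, where $\Lambda_hn=B(n,h)$. By \eqref{eq:skew},
\begin{equation}\label{eq:split}
 (\sff(w,n),h)=(\Lambda_0n,h)-(w,\Lambda_hn).
\end{equation}
Since $P$ is bounded on $H^1$, $\Lambda_h$ is bounded from $E$ to $H^1$. For $n,n'\in E$, we may thus use \eqref{eq:skew} again and set
\begin{equation}\label{eq:Bw}
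 \Bc_w(n,n'):=(\sff(w,n),\Lambda_hn')=(\Lambda_0n,\Lambda_hn')-(w,(n\cdot\nabla)\Lambda_hn').
\end{equation}
The last expression makes $w\mapsto\Bc_w$ a continuous affine map from $H$ to the bounded bilinear forms on $E$. By \eqref{eq:FG},
\begin{equation}\label{eq:Fw}
 (F(w),h)=\frac12\sum_j\Bc_w(\sigma_j,\sigma_j),
\end{equation}
and we use this formula to extend $(F(w),h)$ to a continuous affine function of $w\in H$.

\begin{proposition}\label{prop:ito}
We have
\begin{equation}\label{eq:ito}
 (U^\eps(t)-u_0,h)+\int_0^t\big[(\sfb(U^\eps),h)+\Bc_{U^\eps}(m^\eps,\ell^\eps)\big]\dd r+\int_0^t(\sff(U^\eps,\dd M^\eps),h)=\oP .
\end{equation}
\end{proposition}

\begin{proof}
Write $u=U^\eps$. By \eqref{eq:gal}, \eqref{eq:split} and Lemma~\ref{lem:ibp}, the quantity $(u(t)-u_0,h)+\int_0^t(\sfb(u),h)\dd r$ equals
\[
 -(\Lambda_0\PN z^\eps(t),h)+\int_0^t(u,\Lambda^\eps_N\dd M^\eps)-\int_0^t(\sff(u,\PN m^\eps),\Lambda^\eps_N\ell^\eps)\dd r+\mathcal R(t).
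\]
The first term is $-(\Lambda_0M^\eps(t),h)+\oP$, by \eqref{eq:M}, \eqref{eq:Mbounds} and \eqref{eq:finiterank}. Since $\Lambda^\eps_N\to\Lambda_h$ in $\Lc(E,H)$, the second is $\int_0^t(u,\Lambda_h\dd M^\eps)+\oP$, by \eqref{eq:I2} and \eqref{eq:OP}. By \eqref{eq:bf}, the third differs from $-\int_0^t\Bc_u(m^\eps,\ell^\eps)\dd r$ by at most
\[
 C\big(\|\Lambda^\eps_N-\Lambda_h\|_{\Lc(E,H)}+\lambda_{N+1}^{-\gamma}\big)\int_0^T(\xi^\eps)^2(1+\|u\|)\dd r .
\]
This integral and the one in \eqref{eq:R} are bounded in probability, by \eqref{eq:OP} and H\"older's inequality. So this difference and $\mathcal R$ are both $\oP$. We conclude with \eqref{eq:split}.
\end{proof}

\begin{proposition}[Tightness]\label{prop:tight}
Each coordinate $(U^\eps,e_i)$ is asymptotically equicontinuous, and the sequence $(U^\eps,z^\eps)$ is tight in $\mathcal X_T\times C([0,T];H)$.
\end{proposition}

\begin{proof}
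By \eqref{eq:weak} and \eqref{eq:Bw}, the bracket in \eqref{eq:ito} is bounded by $C(1+|U^\eps|^2)(\xi^\eps)^2$. The modulus $\omega_\delta$ of its time integral is therefore at most
\[
 C\delta^{1/2}\big(1+\En_T(U^\eps)\big)\Big(\int_0^T(\xi^\eps)^4\dd r\Big)^{1/2}.
\]
The integrand of the stochastic integral has norm at most $C(1+|U^\eps|)$ in $E^*$. By \eqref{eq:OP} and \eqref{eq:I3}, both integrals are asymptotically equicontinuous, and hence so is $(U^\eps,h)$.

Likewise, $(z^\eps,h)=(M^\eps,h)+\oP$ is asymptotically equicontinuous by \eqref{eq:I3}, and $\sup_t\|z^\eps(t)\|_E$ is bounded in probability by \eqref{eq:Mbounds}. Lemma~\ref{lem:compact} applies to both sequences.
\end{proof}

\section{Passage to the limit and end of the proof}\label{sec:limit}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
By Proposition~\ref{prop:tight}, every subsequence has a further subsequence along which $(U^\eps,z^\eps)$ converges in law in $\mathcal X_T\times C([0,T];H)$, and hence in $\mathcal X_T\times\mathcal Z_T$. Let $(u,Z)$ be such a limit, and $(\mathcal G_t)$ its augmented filtration. We must show that $(u,Z)$ has the form stated in (ii).

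\medskip\noindent\emph{Energy.} By lower semicontinuity and Proposition~\ref{prop:energy}, for every $R>0$,
\[
 \E[\En_T(u)\wedge R]\le\liminf_{\eps\to0}\big(\E\,\En_{\tau^\eps}(U^\eps)+R\,\Pp(\tau^\eps<T)\big)\le C .
\]
Thus $\E\,\En_T(u)\le C$. In particular, $u$ is weakly continuous in $H$, hence progressively measurable.

\medskip\noindent\emph{The noise.} Let $f\in H$ and $s<t$, and let $\Xi$ be a bounded continuous function of the two paths restricted to $[0,s]$. With $X^\eps=(M^\eps,f)$, the variables
\[
 X^\eps(t)-X^\eps(s)\qquad\text{and}\qquad(X^\eps(t)-X^\eps(s))^2-[X^\eps]_t+[X^\eps]_s
\]
are orthogonal to $\Xi(U^\eps,z^\eps)$, and they are bounded in $L^2(\Omega)$ by \eqref{eq:Mbounds}. We can therefore pass to the limit in these two relations, using $X^\eps=(z^\eps,f)+\oP$ and \eqref{eq:LLN}. It follows that $(Z,f)$ is a continuous $(\mathcal G_t)$-martingale with quadratic variation $t(Qf,f)$.

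By L\'evy's theorem, the $\beta_j=-\mu_j^{-1/2}(Z,\varphi_j)$ are independent $(\mathcal G_t)$-Brownian motions. Moreover, $Z$ has no component in $\ker Q$. We enlarge the stochastic basis and add to $\sum_j\beta_j\varphi_j$ an independent cylindrical Wiener process on $\ker Q$. This gives a cylindrical Wiener process $W$ on $H$ with $Z=-Q^{1/2}W$.

\medskip\noindent\emph{The drift.} Fix $t\in(0,T]$ and $h=e_i$. For $w\in L^2(0,T;H)$, let
\[
 \Theta^\eps(w)=\int_0^t\big[\Bc_{w(r)}(m^\eps(r),\ell^\eps(r))-(F(w(r)),h)\big]\dd r .
\]
If $w$ is a deterministic step function, then $\Theta^\eps(w)\to0$ in probability by \eqref{eq:LLN} and \eqref{eq:Fw}. Let $\alpha>0$. By tightness, there is a finite set $\mathcal W$ of step functions such that each $U^\eps$ is within distance $\alpha$ of $\mathcal W$ in $L^2(0,T;H)$, with probability at least $1-\alpha$. On this event, \eqref{eq:Bw} and \eqref{eq:Fw} give
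\[
 |\Theta^\eps(U^\eps)|\le\max_{w\in\mathcal W}|\Theta^\eps(w)|+C\alpha\Big(\int_0^T(\xi^\eps)^4\dd r\Big)^{1/2}.
\]
Since $\alpha$ is arbitrary, $\Theta^\eps(U^\eps)\to0$ in probability. Now set
\[
 \mathcal D(w)=(w(t)-u_0,h)+\int_0^t(\sfb(w)+F(w),h)\dd r .
\]
This function is continuous on $\mathcal X_T$ by \eqref{eq:weak} and \eqref{eq:Fw}, and \eqref{eq:ito} becomes
\begin{equation}\label{eq:almost}
 \mathcal D(U^\eps)+\int_0^t(\sff(U^\eps,\dd M^\eps),h)\to0\qquad\text{in probability.}
\end{equation}

\medskip\noindent\emph{The stochastic integral.} For integers $J,K\ge1$, let $t_l=lt/K$ and consider the Riemann sum
\[
 \mathcal S_{J,K}(w,z)=\sum_{l=0}^{K-1}\big(\sff(\Pi_Jw(t_l),z(t_{l+1})-z(t_l)),h\big).
\]
It is continuous on $\mathcal X_T\times C([0,T];H)$ by \eqref{eq:weak}. By \eqref{eq:split}, replacing $w(r)$ by $\Pi_Jw(t_l)$ for $r\in(t_l,t_{l+1}]$ changes the linear form $(\sff(w(r),\cdot),h)$, in the norm of $E^*$, by at most
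\[
 \Delta_{J,K}(w)=\|\Lambda_h-\Pi_J\Lambda_h\|_{\Lc(E,H)}\sup_{r\le T}|w(r)|+C\sum_{j\le J}\omega_{t/K}((w,e_j)).
\]
By \eqref{eq:finiterank}, \eqref{eq:OP} and Proposition~\ref{prop:tight}, $\Delta_{J,K}(U^\eps)$ tends to $0$ in probability when $\eps\to0$, then $K\to\infty$, then $J\to\infty$. By \eqref{eq:I2}, so does the difference between the stochastic integral in \eqref{eq:almost} and $\mathcal S_{J,K}(U^\eps,M^\eps)$. For fixed $J$ and $K$, \eqref{eq:Mbounds} and \eqref{eq:OP} allow us to replace $M^\eps$ by $z^\eps$ in this sum. Hence, for every $\eta>0$,
\[
 \lim_{J\to\infty}\limsup_{K\to\infty}\limsup_{\eps\to0}\Pp\big(|\mathcal D(U^\eps)+\mathcal S_{J,K}(U^\eps,z^\eps)|>\eta\big)=0 .
\]
The set $\{|\mathcal D+\mathcal S_{J,K}|>\eta\}$ is open. By the portmanteau theorem, $\mathcal D(u)+\mathcal S_{J,K}(u,Z)\to0$ in probability as $K\to\infty$ and then $J\to\infty$.

On the other hand, $Z=-\sum_j\beta_j\sigma_j$, so \eqref{eq:FG} and It\^o's isometry give
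\[
 \E\Big|\mathcal S_{J,K}(u,Z)+\int_0^t(G(u)\dd W,h)\Big|^2\le T\sum_j\|\sigma_j\|_E^2\;\E\,\Delta_{J,K}(u)^2 .
\]
The right-hand side tends to $0$ in the same order of limits, by dominated convergence and $\E\,\En_T(u)<\infty$. Therefore $\mathcal D(u)=\int_0^t(G(u)\dd W,h)$ almost surely. Both sides are continuous in $t$, so $u$ is a martingale solution of \eqref{eq:LU} driven by $W$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(iii)}
For fixed $\eps$, $z^\eps\in\mathcal Z_T$ is a continuous function of $m^\eps\in D([0,T];E)$. By Section~\ref{sec:existence}, $(u^\eps,z^\eps)$ is thus the limit in law in $\mathcal X_T\times\mathcal Z_T$ of a subsequence of $(u^\eps_N,z^\eps)_N$. Choose $N(\eps)\ge1/\eps$ such that the laws of $(u^\eps_{N(\eps)},z^\eps)$ and $(u^\eps,z^\eps)$ are within $\eps$ of each other in the L\'evy--Prokhorov metric. The two families then converge along the same sequences $\eps\to0$, to the same limits, and (ii) applies. \qed

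\subsection{Proof of Theorem~\ref{thm:main}(iv)}
We use the following form of It\^o's formula~\cite{KR}. Suppose that $w(t)=\int_0^tg\dd r+X(t)$ in $V'$, where $X$ is a continuous local martingale in $H$ starting at $0$, and where $w$ and $g$ are progressively measurable, with paths in $L^2(0,T;V)$ and $L^2(0,T;V')$ respectively. Then $w$ is continuous in $H$ and
\[
 |w(t)|^2=2\int_0^t(g,w)\dd r+2\int_0^t(w,\dd X)+[X]_t .
\]

\medskip\noindent\emph{Pathwise uniqueness.} Let $d=2$, and let $u_1,u_2$ solve \eqref{eq:LU} on the same stochastic basis with the same $W$. The bound $\|\sfb(u)\|_{V'}\le C(1+|u|)\|u\|$ and the bounds on $F$ and $G$ show that the formula applies to $w=u_1-u_2$, with $X=\sum_j\int_0^\cdot B(\sigma_j,w)\,(\dd W,\varphi_j)$. By \eqref{eq:skew} and \eqref{eq:FG},
\[
 (B(\sigma_j,w),w)=0,\qquad2(F(u_1)-F(u_2),w)=\sum_j|B(\sigma_j,w)|^2 .
\]
So the stochastic integral vanishes, and the contribution of $F$ cancels $[X]$. What remains is exactly \eqref{eq:unique}, and $w=0$.

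\medskip\noindent\emph{Convergence.} We conclude with the argument of Yamada and Watanabe~\cite{YW}. Take two limit laws from (ii) or (iii). Realize them as $(u_1,Z)$ and $(u_2,Z)$, with $u_1$ and $u_2$ conditionally independent given $Z$. The increments of $Z$ after time $t$ are independent of $(u_i,Z)|_{[0,t]}$. Hence the conditional law of $u_i|_{[0,t]}$ given $Z$ depends only on $Z|_{[0,t]}$, and by conditional independence the same is true of $(u_1,u_2)|_{[0,t]}$. Consequently, $Z$ is a $Q$-Wiener process for the filtration of $(u_1,u_2,Z)$. We build $W$ from $Z$ as above.

The stochastic integral in \eqref{eq:LU} is a limit in probability of the sums $-\mathcal S_{J,K}(u_i,Z)$, so the equation depends only on the law of $(u_i,Z)$. Thus $u_1$ and $u_2$ both solve \eqref{eq:LU} with this $W$, and $u_1=u_2$. All limit laws therefore coincide, and tightness gives the convergence of both families. Finally, two conditionally independent copies of $u$ given $Z$ agree, so $u$ is an adapted function of $Z=-Q^{1/2}W$. It is the unique solution driven by $W$. \qed

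\begin{thebibliography}{99}

\bibitem{Bhattacharya} R.~N. Bhattacharya, On the functional central limit theorem and the law of the iterated logarithm for Markov processes, \emph{Z. Wahrsch. Verw. Gebiete} 60 (1982), 185--201.

\bibitem{DH} A.~Debussche and M.~Hofmanov\'a, Fluctuation dynamics in randomly advected Navier--Stokes equations below critical scaling, arXiv:2607.16132 (2026).

\bibitem{DHM23} A.~Debussche, B.~Hug and \'E.~M\'emin, A consistent stochastic large-scale representation of the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 25 (2023), no.~19.

\bibitem{DHM} A.~Debussche, B.~Hug and \'E.~M\'emin, From random advection to transport noise and the LU framework for the Navier--Stokes equations, arXiv:2611.05050 (2026).

\bibitem{DP} A.~Debussche and U.~Pappalettera, Second order perturbation theory of two-scale systems in fluid dynamics, arXiv:2206.07775 (2022).

\bibitem{FP} F.~Flandoli and U.~Pappalettera, From additive to transport noise in 2D fluid dynamics, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 10 (2022), 964--1004.

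\bibitem{Ganguly} A.~Ganguly, Wong--Zakai type convergence in infinite dimensions, \emph{Electron. J. Probab.} 18 (2013), no.~31, 1--34.

\bibitem{Gordin} M.~I. Gordin, The central limit theorem for stationary processes, \emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

\bibitem{KR} N.~V. Krylov and B.~L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{KP} T.~G. Kurtz and P.~Protter, Weak limit theorems for stochastic integrals and stochastic differential equations, \emph{Ann. Probab.} 19 (1991), 1035--1070.

\bibitem{MR} C.~Marinelli and M.~R\"ockner, On the maximal inequalities of Burkholder, Davis and Gundy, \emph{Expo. Math.} 34 (2016), 1--26.

\bibitem{Memin} \'E.~M\'emin, Fluid flow dynamics under location uncertainty, \emph{Geophys. Astrophys. Fluid Dyn.} 108 (2014), 119--146.

\bibitem{Metivier} M.~M\'etivier, \emph{Semimartingales: A Course on Stochastic Processes}, de Gruyter, 1982.

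\bibitem{PSV} G.~C. Papanicolaou, D.~Stroock and S.~R.~S. Varadhan, Martingale approach to some limit theorems, in \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\bibitem{Temam} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{YW} T.~Yamada and S.~Watanabe, On the uniqueness of solutions of stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

\bibitem{ZLW} Q.~Zhao, X.~Liu and W.~Wang, Approximation of random differential equations driven by a singularly perturbed fast oscillating process, arXiv:2607.04943 (2026).

\end{thebibliography}

\end{document}
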